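\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sR}{\mathsf{R}}
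\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\title{Derived Hopf Categories and Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hopf categories whose underlying category is a smooth and proper dg category. Finite semisimple Hopf categories, which all come from exact factorizations of finite groups, belong to the zero-dimensional case. We show that, in general, the Hochschild cohomology is the algebra of functions on a finite supergroup with an exact factorization. We then classify, up to finite ambiguity, the involutory Hopf structures on derived categories of smooth projective varieties of any dimension. The variety must be a disjoint union of abelian varieties, and the structure is governed by an abelian variety $A$ and an action on $A\times\widehat{A}$ of a finite group with an exact factorization. Finally, we construct Hopf categories from actions of finite groups on lattices. One of them lives on four copies of an abelian fourfold and is not a twisted bicrossed product of groups. It is modelled on Nikshych's non group-theoretical Hopf algebra, with the Fourier--Mukai transform in the role of the Tambara--Yamagami duality.
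\end{abstract}

\tableofcontents

\section*{Introduction}

Hopf categories were proposed in \cite{CF} as the algebraic input for four-dimensional topological field theory, in the hope that some of them would be as far from groups as quantum groups are. By \cite{Gre}, a finite semisimple Hopf category amounts to a fusion 2-category with a fiber 2-functor, that is, to an anomaly-free finite symmetry in $(2+1)$ dimensions. These were classified by D\'ecoppet and Yu \cite{DY}: each one comes from an exact factorization $G=HK$ of a finite group, together with cocycles. In particular, the non group-theoretical semisimple Hopf algebras of \cite{Nik} have no finite semisimple counterpart. Fusion 2-categories have since been classified in general \cite{DHJF}, and a non-semisimple finite theory has been initiated in \cite{DSZ}.

Categorification, however, usually produces derived categories. The derived counterpart of a finite-dimensional vector space is a smooth and proper dg category, and the main example is the bounded derived category $\D(Y)$ of a smooth projective variety. Finite semisimple categories correspond to $\dim Y=0$. We ask which varieties carry a Hopf structure, how such structures are classified, and whether they all come from exact factorizations of groups. The product and the coproduct are allowed to be arbitrary Fourier--Mukai functors, so that no group law on $Y$ is given in advance.

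Two bodies of earlier work enter our answer. The first is the description of functors between derived categories of abelian varieties by Lagrangian correspondences \cite{Muk78,Muk81,Pol96,Orl,Pol12}. The second is the correspondence between Manin triples and Hopf algebras in the symplectic category \cite{LW,Zak,Can}. It was suggested in \cite{Pas} that the latter should give Hopf structures on Fukaya categories. Our construction can be seen as an algebro-geometric version of this expectation, and our classification as a converse to it.

\subsection*{Results}

We work over $\C$. By a derived Hopf category we mean a Hopf category whose underlying dg category is smooth and proper. We begin by showing that an exact factorization is always present.

\begin{maintheorem}[Proposition \ref{prop:serre}, Theorem \ref{thm:factorization}]\label{main:A}
Let $\cH$ be a derived Hopf category with unit $\one$, counit $\eps$ and antipode $S$. Its Serre functor is $S^2[d]$ for some integer $d$. Further, $\Spec\HH^*(\cH)$ is a finite supergroup with an exact factorization by $\Spec\End^*(\eps)$ and $\Spec\End^*(\one)$. In particular, the blocks of $\cH$ are indexed by a finite group $G=HK$. The block $\cH_e$ is a derived Hopf category, and $\cH$ is semisimple if and only if $\HH^{\mathrm{odd}}(\cH)=0$.
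\end{maintheorem}

We call $\cH$ involutory if $S^2\cong\id$, as is automatic in the semisimple case. A \emph{Manin datum} consists of an abelian variety $A$, a finite group with an exact factorization $G=HK$, and an action of $G$ on the abelian variety $A\times\widehat{A}$ which fixes the first Chern class of the Poincar\'e bundle, and for which $K$ preserves $A$ and $H$ preserves $\widehat{A}$. For $A=0$, this is just an exact factorization.

\begin{maintheorem}[Theorems \ref{thm:abelian}, \ref{thm:core} and \ref{thm:classification}]\label{main:B}
Let $Y$ be a smooth projective variety, not necessarily connected, and let $\cH$ be an involutory Hopf structure on $\D(Y)$.
\begin{enumerate}
\item There is an abelian variety $A$ such that $\cH_e$ is $\D(A)$ with its standard Hopf structure. Every component of $Y$ is an abelian variety isogenous to $A$.
\item The Hopf category $\cH$ determines a Manin datum with abelian variety $A$.
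\item Up to equivalence, only finitely many such $\cH$ have a given Manin datum.
\end{enumerate}
\end{maintheorem}

The group $G$ need preserve neither $A$ nor $\widehat{A}$, and so may contain Fourier--Mukai dualities. We show that this does happen. Let us call $\cH$ \emph{set-theoretic} if it can be identified with a possibly twisted derived category of a smooth projective variety in such a way that its shear functor $a\boxtimes b\mapsto ab_1\boxtimes b_2$ sends skyscraper sheaves to shifts of skyscraper sheaves. Every finite semisimple Hopf category has this property. So does every twisted bicrossed product of proper algebraic groups, as its shear is an isomorphism of varieties up to twisting.

\begin{maintheorem}[Theorem \ref{thm:quantization}, Proposition \ref{prop:exotic}, Example \ref{ex:nikshych}]\label{main:C}
Let $G=HK$ act by isometries on a unimodular lattice $\Gamma=L\oplus L'$, where $L$ and $L'$ are isotropic of rank $n$, $K$ preserves $L$, and $H$ preserves $L'$. For any elliptic curves $E_1$ and $E_2$, these data define an involutory Hopf structure on the derived category of $G\times(E_1\times E_2)^n$. There are examples with $|G|=4$ and $n=2$ that are not set-theoretic.
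\end{maintheorem}

Some questions are left open. We do not know whether $\cH_e$ comes from an abelian variety without the two hypotheses of theorem \ref{main:B}, that $\cH$ be involutory and of the form $\D(Y)$. We do not determine exactly which Manin data occur. Finally, we do not develop the Morita theory of the associated monoidal 2-categories, so that theorem \ref{main:C} is a statement about Hopf categories and not about their Morita classes.

\section{Physical Intuition}

This section is heuristic, and is not used in any proof. A Hopf algebra arises from a pair of transverse boundary conditions for a topological field theory \cite{DN,JFR}. For a Hopf category the theory is four-dimensional. In the semisimple case, it is a gauge theory for a finite group $G$, and the two boundaries break $G$ to $H$ and to $K$.

The examples of \cite{Nik} rely on electric-magnetic duality in three dimensions. A finite gauge theory in four dimensions has no such duality, because gauging a finite 0-form symmetry in $(2+1)$ dimensions produces a 1-form symmetry. An abelian variety $A$ behaves differently. It has no characters, and their place is taken by the line bundles of degree zero. The symmetry dual to $A$ is therefore the 0-form symmetry $\widehat{A}$, and the gauge theory of $A$ has dualities which mix $A$ with $\widehat{A}$. A Manin datum describes the gauging of a finite group $G$ of such dualities, with one boundary preserving $H$ and the other preserving $K$. If no polarization of the theory is preserved by all of $G$, one should not expect the result to be described by a group.

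\section{Mathematical Preliminaries}

\subsection{Derived Hopf Categories}

Our dg categories are pretriangulated and idempotent complete, and functors are taken in the derived sense. Smooth and proper dg categories form a symmetric monoidal 2-category under $\boxtimes$, whose unit $\Vect$ is the category of perfect complexes of vector spaces. We use the following standard facts \cite{Toe07,TV,Shk}.

Every such category $\cC$ has a dual $\cC^{\vee}\simeq\cC^{op}$, and $\Fun(\cC,\cC')\simeq\cC^{\vee}\boxtimes\cC'$. Every functor $F$ has a left adjoint $F^L$ and a right adjoint $F^R$. The graded spaces $\Hom^*$ between objects or functors are finite-dimensional and satisfy the K\"unneth formula. The Serre functor is $\bS=\Tr^R(\C)$, where $\Tr:\Fun(\cC,\cC)\to\Vect$ is the trace. The primitive idempotents of $\HH^*(\cC)=\End^*(\id)$ correspond to the indecomposable summands of $\cC$, which we call blocks. For smooth projective varieties, $\D(Y)\boxtimes\D(Y')\simeq\D(Y\times Y')$, and functors are given by Fourier--Mukai kernels.

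\begin{Definition}
A \emph{derived Hopf category} is a smooth and proper dg category $\cH$ with a monoidal structure $(m,u)$ and a comonoidal structure $(\Delta,\eps)$ in this 2-category, the functors and constraints of the latter being monoidal. We require that there be an antipode $S$ up to isomorphism. We say that $\cH$ is \emph{involutory} if $S^2\cong\id$.
\end{Definition}

In particular, $\cH$ is a Hopf algebra in the symmetric monoidal 1-category of smooth and proper dg categories and isomorphism classes of functors. We write identities in this 1-category with Sweedler's notation $\Delta(a)=a_1\boxtimes a_2$, and put $\one=u(\C)$. As usual, the existence of $S$ is equivalent to the invertibility of the \emph{shear} $\Sigma(a\boxtimes b)=ab_1\boxtimes b_2$, and
\begin{equation}\label{eq:shear}
m=(\id\boxtimes\eps)\Sigma,\qquad \Delta=\Sigma(u\boxtimes\id).
\end{equation}
The dual $\cH^{\vee}$ is a derived Hopf category with unit $\eps$. For $i,j\geq0$, we write $F_{i,j}:\cH^{\boxtimes i}\to\cH^{\boxtimes j}$ for the iterated product followed by the iterated coproduct.

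\begin{Example}
Let $A$ be an abelian variety with group law $\mu$. The \emph{standard} Hopf structure on $\D(A)$ has $m=\otimes$, $\Delta=\mu^*$, and $S=[-1]^*$. Its counit is the fiber at $0$.
\end{Example}

\subsection{Exact Factorizations and Squares}\label{sub:squares}

We recall the description of exact factorizations by double groupoids (see \cite{AN}). Let $\bG$ be a group with subgroups $\bH$ and $\bK$ such that $\bH\cap\bK=1$ and $\bH\bK=\bG$. A \emph{square} is a quadruple $x=(t,r,l,b)\in\bH\times\bK\times\bK\times\bH$, of top, right, left, and bottom sides, such that $tr=lb$. We identify it with $tr\in\bG$. Squares have the following properties.
\begin{enumerate}
\item[(S1)] Each of the pairs $(t,r)$, $(t,l)$, $(b,r)$, $(b,l)$ defines a bijection from the set of squares to $\bH\times\bK$.
\item[(S2)] For $k\in\bK$ and $h\in\bH$, both $\iota(k)=(1,k,k,1)$ and $\iota(h)=(h,1,1,h)$ are squares.
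\item[(S3)] If $r=l'$, then $x|x'=(tt',r',l,bb')$ is a square. If $b=t'$, then $x/x'=(t,rr',ll',b')$ is a square.
\end{enumerate}
Conversely, any set of quadruples with these properties comes from a unique exact factorization, namely $\bG=\bK\times\bH$ with the product $(k,t)(r,h)=(kl,bh)$.

Let $m$ relate $(x,x')$ to $x|x'$, let $\Delta$ relate $x/x'$ to $(x,x')$, and let $u$ and $\eps$ be the subsets $\iota(\bK)$ and $\iota(\bH)$. These relations satisfy the bialgebra axioms, and for finite $\bG$ they linearize to the bicrossed product. The relation $F_{i,j}$ is the set of grids of squares with $i$ columns and $j$ rows. Such a grid is freely determined by its $i$ top edges and its $j$ left edges. The shear is the bijection $(x,y)\mapsto(x|y_1,y_2)$, where $y=y_1/y_2$ and $l(y_1)=r(x)$. From (S1), we get:
\begin{enumerate}
\item[(U)] In $F_{i,j}$, in the shear, and on both sides of every bialgebra axiom, the intermediate squares are determined by the incoming and outgoing ones.
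\end{enumerate}

Functions on grids form a double complex. We write $H^n_{Kac}$ for the cohomology of its part $i,j\geq1$ in total degree $n=i+j$. The $n\times n$ grids form the nerve of $\bG$, so the Eilenberg--Zilber theorem gives, for $n\geq3$, the exact sequence of \cite{Kac}
\begin{equation}\label{eq:kac}
H^{n-1}(\bH)\oplus H^{n-1}(\bK)\longrightarrow H^n_{Kac}\longrightarrow H^n(\bG).
\end{equation}
This applies equally to arbitrary functions when $\bG$ is finite, and to polynomial functions when $\bG$ is a linear algebraic group.

\subsection{Multiplicative Forms}\label{sub:forms}

Let a finite group $G=HK$ act on a lattice or vector space $\Gamma=L\oplus L'$, with $K$ preserving $L$ and $H$ preserving $L'$. Then $\Gamma\rtimes G$ has an exact factorization by $L'\rtimes H$ and $L\rtimes K$. We call the image of a square in $G$ its \emph{shape}. The squares of shape $g=tr=lb$ form the group
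$$Q_g=\{(z_t,z_r,z_l,z_b)\in L'\times tL\times L\times lL'\ :\ z_t+z_r=z_l+z_b\},$$
and $Q_e=\Gamma$. We picture the corners of such a square at $e$, $t$, $l$, and $g$. A horizontal edge at the corner $v$ then carries a vector of $vL'$, and a vertical edge carries one of $vL$. To compose two squares, one translates the second into position by an element of $G$, and adds the vectors on concatenated edges.

A family of bilinear forms $\omega_g$ on the $Q_g$ is \emph{multiplicative} if $\omega(x|y,x'|y')=\omega(x,x')+\omega(y,y')$, and likewise for vertical composition. The next lemma is a linear form of the correspondence of \cite{LW,Zak}.

\begin{Lemma}\label{lem:forms}
\begin{enumerate}
\item Let $(\ ,\ )$ be a $G$-invariant unimodular symmetric form on $\Gamma$ for which $L$ and $L'$ are isotropic. Then $\omega_g(z,z')=(z_t,z'_r)-(z_l,z'_b)$ is a multiplicative family of unimodular alternating forms.
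\item A multiplicative family of symmetric forms is determined by the restriction of $\omega_e$ to $L'\times L$. The alternating form $\Phi$ on $\Gamma$ which has the same restriction, and for which $L$ and $L'$ are isotropic, is $G$-invariant.
\end{enumerate}
\end{Lemma}
\begin{proof}
In the first part, taking norms in $z_t+z_r=z_l+z_b$ shows that $\omega_g$ is alternating. It is unimodular by (S1), as $L'$ is dual to $tL$ and $L$ is dual to $lL'$. For horizontal composition, we have $x_r=y_l$ and $x'_r=y'_l$, and the defect of multiplicativity is
$$(x_t,y'_r-y'_l)+(x_r-x_l,y'_b)=(x_t,y'_b-y'_t)+(x_b-x_t,y'_b)=0.$$
The vertical case is symmetric.

For the second part, put $\langle p,q\rangle_v=\omega_e(v^{-1}p,v^{-1}q)$ for $p\in vL'$ and $q\in vL$. Let $z,z'\in Q_g$ with $z_l=0$. We claim that
\begin{equation}\label{eq:corner}
\omega_g(z,z')=\langle z_t,z'_r\rangle_t=\langle z_b,z'_r\rangle_g.
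\end{equation}
Write $z=0|y$ and $z'=z'|y'$, where $y=(z_t,z_r,0,z_b)$ and $y'=(0,z'_r,z'_r,0)$ have shape $\iota(r)$. Then $\omega(z,z')=\omega(y,y')$. Next, write $y=(z_t,0,0,z_t)/y$ and $y'=(0,z'_r,z'_r,0)/0$, with upper squares of shape $e$. This gives the first equality. Putting the squares of shape $e$ at the bottom gives the second.

There is a transposed formula for $z_t=0$. As $Q_g=\{z_l=0\}\oplus\{z_t=0\}$, the family is determined as claimed. Now take $g=k\in K$. Every element of $kL'$ is $z_b=z_t+z_r$ for some $z\in Q_k$ with $z_l=0$. For two such squares, \eqref{eq:corner} gives $\Phi(z_b,z'_b)=\omega(z,z')-\omega(z',z)=0$. For $q\in L$, it gives $\Phi(z_b,q)=\langle z_b,q\rangle_k$. Thus $\Phi$ agrees with its translate by $k$ on $L\oplus kL'=\Gamma$. Invariance under $H$ follows by transposition.
\end{proof}

\section{The Structure of Derived Hopf Categories}

Throughout this section, $\cH$ is an arbitrary derived Hopf category.

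\subsection{Integrals and the Serre Functor}

We put $\lambda=u^R$, $\Lambda=\eps^R(\C)$, and $c=c'\boxtimes c''=m^R(\one)$. The first two are integrals, to which the classical computations for finite-dimensional Hopf algebras apply.

\begin{Lemma}\label{lem:integrals}
We have $\lambda(ac')c''=a=c'\lambda(c''a)$. The antipode is invertible, and $u^L\cong\lambda[d]$ for some integer $d$.
\end{Lemma}
\begin{proof}
The shears $\Sigma$ and $\Sigma'(a\boxtimes b)=a_1\boxtimes a_2b$ have inverses $aS(b_1)\boxtimes b_2$ and $a_1\boxtimes S(a_2)b$. Taking right adjoints in $\Sigma(\id\boxtimes u)=\id\boxtimes u$ gives $(\id\boxtimes\lambda)\Sigma=\id\boxtimes\lambda$. We treat $(\eps\boxtimes\id)\Sigma=\eps\boxtimes\id$, the two analogous identities for $\Sigma'$, and $\eps u=\id$ in the same way, and get
$$a_1\lambda(a_2)=\lambda(a)\one=\lambda(a_1)a_2,\qquad \Lambda a=\eps(a)\Lambda=a\Lambda,\qquad\lambda(\Lambda)=\C.$$
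From $m=(\id\boxtimes\eps)\Sigma=(\eps\boxtimes\id)\Sigma'$, we get
$$m^R(a)=aS(\Lambda_1)\boxtimes\Lambda_2=\Lambda_1\boxtimes S(\Lambda_2)a.$$
Hence $ac'\boxtimes c''=c'\boxtimes c''a$ and $\lambda(c')c''=\one=c'\lambda(c'')$, which proves the first claim. In particular $S(\Lambda_1)\lambda(\Lambda_2a)=a$, so $S$ has a right inverse. The same argument for $\cH^{\vee}$ gives a left inverse.

Taking left adjoints instead gives $a_1u^L(a_2)=u^L(a)\one$. Therefore
$$u^L(a)=\lambda(aS(\Lambda_1))u^L(\Lambda_2)=\lambda(a)\otimes u^L(\Lambda).$$
The left-hand side is $\C$ for $a=\eps^L(\C)$, so $u^L(\Lambda)\cong\C[d]$ for some $d$.
\end{proof}

\begin{Proposition}\label{prop:serre}
The Serre functor of $\cH$ is $S^2[d]$.
\end{Proposition}
\begin{proof}
By the lemma, sending $x\boxtimes y$ to the functor $a\mapsto\lambda(ax)y$ is an equivalence $\cH\boxtimes\cH\simeq\Fun(\cH,\cH)$. It identifies the trace with $x\boxtimes y\mapsto\lambda(yx)$. As $\lambda^R=u[d]$, the functor $\bS=\Tr^R(\C)$ corresponds to $c''\boxtimes c'[d]$. That is, $\bS(a)=\lambda(a\Lambda_2)S(\Lambda_1)[d]$. Finally,
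$$\Lambda_1\boxtimes a\Lambda_2=S(a_1)a_2\Lambda_1\boxtimes a_3\Lambda_2=S(a)\Lambda_1\boxtimes\Lambda_2,$$
so that $\Lambda_1\lambda(a\Lambda_2)=S(a)$.
\end{proof}

\subsection{The Exact Factorization}\label{sub:factorization}

Put $\sE=\End^*(\one)$, $\sF=\End^*(\eps)$, and $\sR=\HH^*(\cH)$. The algebra $\sE$ is graded commutative by the Eckmann--Hilton argument. A functor between tensor powers of $\cH$ which preserves the unit up to isomorphism therefore induces a well-defined homomorphism between tensor powers of $\sE$. In this way $\sE$ is a Hopf algebra, and so is $\sF$ by duality. The structure theorem for finite supergroups (see section 9.11 of \cite{EGNO}) gives isomorphisms of graded algebras
$$\sE\cong\cO(K)\otimes{\textstyle\bigwedge}V,\qquad\sF\cong\cO(H)\otimes{\textstyle\bigwedge}W,$$
with $K$ and $H$ finite groups, and $V$ and $W$ concentrated in odd degrees. We write $\one=\oplus_k\one_k$ and $\eps=\oplus_h\eps_h$ accordingly.

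The isomorphisms $m(u\boxtimes\id)\cong\id\cong m(\id\boxtimes u)$ give homomorphisms $l,r:\sE\to\sR$. Likewise, $(\eps\boxtimes\id)\Delta\cong\id\cong(\id\boxtimes\eps)\Delta$ give $t,b:\sF\to\sR$.

\begin{Theorem}\label{thm:factorization}
\begin{enumerate}
\item The maps $(t,r,l,b)$ identify $\Spec\sR$ with the squares of an exact factorization of a finite supergroup by $\Spec\sF$ and $\Spec\sE$. Under this identification, $\Spec\End^*(m)$ and $\Spec\End^*(\Delta)$ are the graphs of horizontal and vertical composition.
\item The blocks $\cH_g$ are indexed by a finite group $G=HK$, and $\HH^*(\cH_g)\cong\bigwedge(V\oplus W)$. The block $\cH_e$ is a derived Hopf category, which we call the \emph{core}.
\item The category $\cH$ is a direct sum of copies of $\Vect$ if and only if $V=0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We check (S1)--(S3) on points with values in a supercommutative algebra. The functor $F\mapsto(a\mapsto F(a_1)a_2)$ is an autoequivalence of $\Fun(\cH,\cH)$, with inverse given by convolution with $S$. It sends $u\eps$ to $\id$, and so induces an isomorphism
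\begin{equation}\label{eq:cornerIso}
\sE\otimes\sF=\End^*(u\eps)\xrightarrow{\sim}\sR,\qquad x\otimes f\mapsto l(x)t(f).
\end{equation}
The other three cases of (S1) come from $a_1F(a_2)$, $a_2F(a_1)$, and $F(a_2)a_1$. For the last two, we use that $S$ is invertible. Restriction to the object $\one$ is a map $\sR\to\sE$ whose composites with $l$ and $r$ are the identity, and whose composites with $t$ and $b$ are the counit. Together with the dual statement, this is (S2).

By \eqref{eq:shear}, we have $\End^*(m)\cong\sR\otimes\sF$, and the map $\sR\otimes\sR\to\End^*(m)$ given by acting on the two inputs is surjective. In particular $\End^*(m)$ is graded commutative, so it is canonically identified with the endomorphism algebra of any functor isomorphic to $m$. The identity $(a\one)a'=a(\one a')$ shows that $r(x)\otimes1$ and $1\otimes l(x)$ have the same image. We get a surjection $\sR\otimes_{\sE}\sR\to\End^*(m)$, which is an isomorphism by counting dimensions with \eqref{eq:cornerIso}. Acting on the output now defines a map $\sR\to\sR\otimes_{\sE}\sR$. By associativity, it sends $l(x)$ to $l(x)\otimes1$ and $r(x)$ to $1\otimes r(x)$. As $\Delta$ is monoidal, it sends $t(f)$ to $t(f_1)\otimes t(f_2)$ and $b(f)$ to $b(f_1)\otimes b(f_2)$. This is the horizontal half of (S3), and the vertical half is dual. The first part is proved.

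Taking $\C$-points gives the group $G$, and shows that the non-zero block components of $m$ and $\Delta$ are indexed by composable pairs of squares of $G$. The blocks $\cH_{\iota(k)}$ with $k\in K$ therefore span a sub-bialgebra. Those with $k\neq e$ span a bi-ideal in it, with quotient $\cH_e$. The shear of $\cH_e$ is a block component of $\Sigma$, hence an equivalence. This proves the second part.

Assume that $V=0$. Serre duality on $\sE$ gives $d=0$. Each $\one_k$ is then an exceptional object fixed by $\bS$, so it generates a direct summand, and $\cH_{\iota(k)}\simeq\Vect$. Hence $W=0$, and dually $\cH_{\iota(h)}\simeq\Vect$. If $g'$ is the horizontal inverse of a square $g$, the shear identifies $\cH_g\boxtimes\cH_{g'}$ with some $\cH_{\iota(k)}\boxtimes\cH_{\iota(h)}$. So $\cH_g$ is invertible, and an invertible dg category over $\C$ is equivalent to $\Vect$ by \cite{Toe12}. The converse is clear.
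\end{proof}

The next corollary rules out involutory derived categorifications of non-semisimple Hopf algebras.

\begin{Corollary}
Suppose that $\cH$ is involutory and that $K_0(\cH)^{\otimes2}\to K_0(\cH\boxtimes\cH)$ is rationally surjective. Then $\cH$ is a direct sum of copies of $\Vect$, and the algebra $K_0(\cH)\otimes\C$ is semisimple.
\end{Corollary}
\begin{proof}
By lemma \ref{lem:integrals}, the class of the identity functor is a rational combination of classes of functors that factor through $\Vect$. So $\HH_*(\cH)$ is concentrated in degree zero. As $\bS=[d]$, it is a shift of $\HH^*(\cH)$, whence $V=0$. By \eqref{eq:shear}, the non-zero block components of $m$ are then shifts, so that $K_0(\cH)\otimes\C$ is a twisted algebra of a finite groupoid.
\end{proof}

\begin{Remark}
Applying proposition \ref{prop:serre} to the opposite product gives $\bS^2\cong[2d]$. By theorem 1.4 of \cite{BGW}, it follows that $d\geq0$, and that $V$ and $W$ lie in positive degrees. We will not use this.
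\end{Remark}

\section{Hopf Structures on Projective Varieties}

In this section, $\cH\simeq\D(Y)$ is an involutory derived Hopf category, with $Y$ smooth and projective. We write $Y_g$ for the component corresponding to $g\in G$.

\subsection{The Underlying Variety}

\begin{Theorem}\label{thm:abelian}
Every $Y_g$ is an abelian variety of dimension $d$. The spaces $V$ and $W$ are concentrated in degree one and have dimension $d$.
\end{Theorem}
\begin{proof}
By proposition \ref{prop:serre}, $Y_g$ has dimension $d$ and trivial canonical bundle. Put $P^{p,q}=H^q(Y_g,\bigwedge^pT_{Y_g})$. By the theorem of Kontsevich and Calaque--Van den Bergh \cite{CVdB}, the graded algebra $P=\oplus P^{p,q}$ is isomorphic to $\HH^*(Y_g)$. It is therefore an exterior algebra on odd generators, which we may choose bihomogeneous. The product of all the generators spans $P^{d,d}\neq0$, and the product of those with $q=0$ spans $P^{d,0}\neq0$. Hence every generator with $q>0$ has $p=0$. In particular, $P^{p,1}=P^{p,0}\cdot P^{0,1}$.

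Contraction with an ample class $\kappa\in H^1(\Omega^1)$ is a derivation $N:P^{p,q}\to P^{p-1,q+1}$. It kills $P^{0,1}$, and sends $P^{p,0}$ into $P^{p-1,0}\cdot P^{0,1}$. Thus $N^d(P^{d,0})\subseteq(P^{0,1})^d$. But $N^d(P^{d,0})\neq0$, because $\kappa^d\neq0$ and the canonical bundle is trivial. So there are $d$ classes in $H^1(\cO)$ with non-zero product. By Hodge symmetry, there are $d$ holomorphic 1-forms with non-zero wedge product, and this product vanishes nowhere. Hence $\Omega^1$ is trivial, the Albanese map is \'etale, and $Y_g$ is an abelian variety.

It follows that $V\oplus W$ has dimension $2d$ and lies in degree one. Serre duality on $\sE$ gives $\dim V=d$.
\end{proof}

\subsection{Point Objects}

This subsection collects known results. Let $X$ be an abelian variety of dimension $n$. The abelian variety $T=X\times\widehat{X}$ acts on $\D(X)$ by translations and tensor products, and $\Lie T=\HH^1(X)$. Commuting $s\in T$ past the family of all these functors tensors that family by a line bundle $\psi(s)$ on $T$. This defines an isomorphism $\psi:T\to\widehat{T}$, given on $H_1(T,\Z)=H_1(X)\oplus H^1(X)$ by the canonical symmetric form. For an abelian subvariety $Z$, the orthogonal $Z^{\perp}=\ker(T\to\widehat{Z})$ is connected of dimension $2n-\dim Z$. By \cite{Pol96,Orl}, every equivalence $\D(X)\simeq\D(X')$ induces an isometric isomorphism $T\cong T'$, and every isometric isomorphism arises in this way.

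A \emph{point object} is an object $P$ with $\End^{<0}(P)=0$, $\End^0(P)=\C$, and $\dim\End^1(P)\leq n$. Its stabilizer $Z(P)\subseteq T$ has Lie algebra $\ker(\HH^1\to\End^1(P))$. We put $M(P)=T/Z(P)$. The next lemma is essentially contained in \cite{Muk78,Pol12,dJO,Lan}.

\begin{Lemma}\label{lem:point}
Let $P$ be a point object.
\begin{enumerate}
\item The group $Z(P)$ is a Lagrangian abelian subvariety, that is, $Z(P)=Z(P)^{\perp}$. In particular, $\Lie M(P)=\End^1(P)$.
\item For some Brauer class $\alpha$, there is an equivalence $\D(M(P),\alpha)\simeq\D(X)$ sending the skyscraper sheaf at $s$ to $sP$.
\item Every point object with stabilizer $Z(P)$ is $sP[k]$ for a unique $(s,k)\in M(P)\times\Z$.
\item If a functor $F$ sends $P$ to a point object $P'$ on another abelian variety, then $\End^1(P)\to\End^1(P')$ is the differential of a homomorphism $M(P)\to M(P')$.
\end{enumerate}
\end{Lemma}
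\begin{proof}
Let $Z$ be the identity component of $Z(P)$, so that $\dim Z\geq n$. As $P$ is simple, the family $(zP)_{z\in Z}$ is $P\boxtimes\mathcal{L}$ for a line bundle $\mathcal{L}$ on $Z$. Let $P'$ be another point object fixed by $Z$, with line bundle $\mathcal{L}'$. Letting $Z$ act on both arguments shows that $\Hom^*(sP,P')\otimes\cO_Z$ is unchanged by tensoring with $\mathcal{L}'\otimes\mathcal{L}^{-1}\otimes\psi(s)^{-1}|_Z$. Hence $\Hom^*(sP,P')$ vanishes for $s$ outside a single coset of $Z^{\perp}$.

Taking $P'=P$ gives $Z(P)\subseteq Z^{\perp}$, and the first part follows by comparing dimensions. It also shows that distinct translates of $P$ are orthogonal. The second part then follows from the criterion of Bondal--Orlov and Bridgeland, in the twisted form given in theorem 3.2.1 of \cite{Cal}. Under this equivalence, an object as in the third part is supported at one point, is simple, and has no negative self-extensions. It is therefore a shifted skyscraper sheaf by lemma 4.5 of \cite{Huy}. For the last part, note that being a skyscraper sheaf is an open condition in families. So $s\mapsto F(sP)$ defines a rational map $T\to M(P')$ near $0$, and this extends to a homomorphism.
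\end{proof}

A \emph{point functor} $F:\D(X)\to\D(X')$ is a functor whose kernel is a point object. We view its stabilizer as the relation $Z(F)=\{(s,s'):s'F\cong Fs\}$, which is Lagrangian for the difference of the two forms.

We write $T_g=Y_g\times\widehat{Y_g}$. By theorem \ref{thm:abelian}, the $\one_k$ and the $\eps_h$ are point objects. By \eqref{eq:shear}, the non-zero block components of every $F_{i,j}$ are point functors.

\subsection{The Core}

\begin{Lemma}\label{lem:constraints}
Up to equivalence, there are at most $|H^4_{Kac}(G;\C^{\times})|$ Hopf structures on $\D(Y)$ with the same functors $m$ and $\Delta$ as $\cH$. This number is finite, and equals $1$ if $G$ is trivial.
\end{Lemma}
\begin{proof}
Point functors have only scalar automorphisms. The associator, the tensor constraint of $\Delta$, and the coassociator of another structure thus differ from those of $\cH$ by $\C^{\times}$-valued functions on the grids of $G$ with $(i,j)=(3,1)$, $(2,2)$, and $(1,3)$. The coherence axioms say that these form a 4-cocycle. Rescaling the block components of $m$ and $\Delta$ changes it by an arbitrary coboundary. The unit, the counit, and the constraints involving them are determined by the rest up to unique isomorphism, as in sections 2.2 and 2.4 of \cite{EGNO}. The last claim follows from \eqref{eq:kac}.
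\end{proof}

\begin{Theorem}\label{thm:core}
The core of $\cH$ is equivalent to $\D(A)$ with its standard Hopf structure, for an abelian variety $A$.
\end{Theorem}
\begin{proof}
We may assume that $\cH=\cH_e$. Restriction to $\one$ and to $\eps$ is an isomorphism $\HH^1(\cH)\cong V\oplus W$. Under it, both $l$ and $r$ are the inclusion of $V$, and both $t$ and $b$ are the inclusion of $W$. So $\Lie Z(\one)=W$ and $\Lie Z(\Lambda)=V$, whence $T_e=Z(\one)+Z(\Lambda)$. It follows that $\Hom^*(\one,s\Lambda)\cong\lambda(\Lambda)=\C$ for every $s\in T_e$.

Put $A=M(\Lambda)$. Under the equivalence $\D(A,\alpha)\simeq\cH$ of lemma \ref{lem:point}, the unit is thus a twisted line bundle. So $\alpha$ is trivial, and we may assume that $\cH=\D(A)$, $\one=\cO_A$, and $\Lambda=\cO_0$. Then $\eps$ is the fiber at $0$, $W=\Lie A$, and $V=\Lie\widehat{A}$.

By the formulas in the proof of theorem \ref{thm:factorization}, $\Lie Z(m)$ contains $(v,0;v)$, $(0,v;v)$, and $(w,w;w)$ for all $v\in V$ and $w\in W$. Hence $m$ has the same stabilizer as the tensor product. By lemma \ref{lem:point}, it differs from the tensor product by translations of the two arguments, a line bundle of degree zero, and a shift. These are all trivial because $\cO_A$ is a unit. Similarly, $\Lie Z(\Delta)$ contains $(v;v,v)$, $(w;w,0)$, and $(w;0,w)$. So $\Delta$ has the same stabilizer as $\mu^*$, and the counit axioms force $\Delta\cong\mu^*$. We conclude by lemma \ref{lem:constraints}.
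\end{proof}

\subsection{Classification}

The group $G$ acts by conjugation on the cotangent space at the identity of the supergroup $\Spec\sR$. This space is $V\oplus W=\Lie(A\times\widehat{A})$.

\begin{Theorem}\label{thm:classification}
This action integrates to an action on $A\times\widehat{A}$, which is a Manin datum. Every $Y_g$ is isogenous to $A$. Up to equivalence, only finitely many involutory derived Hopf categories of the form $\D(Y)$ have a given Manin datum.
\end{Theorem}
\begin{proof}
We begin by constructing the action. The points of $\Spec\sR$ in the odd dual numbers form a group $(V\oplus W)^*\rtimes G$, with an exact factorization by $W^*\rtimes H$ and $V^*\rtimes K$. Its squares of shape $g$ form the space $\HH^1(\cH_g)^*$.

For a point object $P$, the space $\End^1(P)$ contains the lattice $H_1(M(P),\Z)$. We give $\End^1(P)^*$ the dual lattice, identifying complex and real duals by the real part. The maps $l$, $r$, $t$, $b$, and the coproducts of $\sE$ and $\sF$ are induced, block by block, by functors which send point objects to point objects. By lemma \ref{lem:point}, they preserve the lattices. The four isomorphisms of the form \eqref{eq:cornerIso} are induced by equivalences, and so come from isomorphisms $M(\one_k)\times M(\eps_h)\cong T_g$.

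It follows that the lattices $L\subset V^*$ and $L'\subset W^*$ are stable under $K$ and $H$ respectively, and that a square with two adjacent integral sides is integral. Hence $(L'\rtimes H)(L\rtimes K)$ is a subgroup, which means that $\Gamma=L\oplus L'=H^1(T_e,\Z)$ is $G$-stable. So $G$ acts on $T_e=A\times\widehat{A}$. The annihilator of $L$ is $\Lie A$ and that of $L'$ is $\Lie\widehat{A}$, so $K$ preserves $A$ and $H$ preserves $\widehat{A}$. In the notation of \S\ref{sub:forms}, we have $Q_g=H^1(T_g,\Z)$, compatibly with the complex structures. In particular $T_g\cong T_e$, so that $Y_g$ is isogenous to $A$.

Let $\omega_g$ be the symmetric form on $Q_g$ dual to the canonical one. Let $F$ be a block component of $m$ or $\Delta$. By theorem \ref{thm:factorization}, the graph of the corresponding composition of squares is the annihilator of the relation $\Lie Z(F)$. It is therefore Lagrangian, and the family $\omega_g$ is multiplicative. By lemma \ref{lem:forms}, the form $\Phi$ is $G$-invariant. Up to sign, $\Phi$ is dual to the first Chern class of the Poincar\'e bundle. We have thus obtained a Manin datum.

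We now prove finiteness. Let $\cH'$ have the same Manin datum as $\cH$. By lemma \ref{lem:forms}, the resulting isomorphisms $T_g\cong T'_g$ are isometric. We choose equivalences $\cH_g\simeq\cH'_g$ inducing them, and use these to identify the two categories. Corresponding block components of $m$ and $m'$ then have the same stabilizer, and so do those of $\Delta$ and $\Delta'$.

For $i,j\geq1$, let $M^{i,j}$ be the product of the groups $M(F)\times\Z$ over the non-zero block components $F$ of $F_{i,j}$, and put $M^n=\prod_{i+j=n}M^{i,j}$. The stabilizer of such an $F$ contains the composite of the stabilizers of its factors. By comparing dimensions, $\Lie M(F)$ is the space of linear functions on the grids of the corresponding shape. By lemma \ref{lem:point}, $(m',\Delta')$ is the translate of $(m,\Delta)$ by a unique $x\in M^3$.

Consider a composite $F'F$ of point functors which occurs in the associativity, coassociativity, or compatibility axiom. By (U) and duality, the projections of $Z(F)$ and $Z(F')$ together generate the intermediate abelian variety. Any translation of $F$ or $F'$ can therefore be moved to the two ends, where it translates $F'F$. This gives a homomorphism $M(F)\times M(F')\to M(F'F)$, whose differential is the pullback of linear functions on grids. Shifts simply add.

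The three axioms for $\cH'$ thus say that $x$ lies in the kernel of a homomorphism $M^3\to M^4$. Changing the chosen equivalences by an element of $M^2=\prod_g(T_g\times\Z)$ changes $x$ by its image under a homomorphism $M^2\to M^3$. The complex $M^2\to M^3\to M^4$ is the product of two complexes. The first computes $H^3_{Kac}(G;\Z)$, which is finite by \eqref{eq:kac}. The second consists of abelian varieties, and its Lie algebra is the part of polynomial degree one of the Kac complex of $(V\oplus W)^*\rtimes G$. For a representation $U$ of a finite group, the $n$-th polynomial cohomology of the semi-direct product is the invariant part of $\bigwedge^nU^*$, which has degree $n$. So \eqref{eq:kac} shows that this complex of Lie algebras is exact in the middle, and the complex of abelian varieties has finite homology there.

There are thus finitely many possibilities for $(m',\Delta')$, and lemma \ref{lem:constraints} completes the proof.
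\end{proof}

\section{Hopf Categories from Fourier--Mukai Dualities}

By lemma \ref{lem:forms}, a lattice as in theorem \ref{main:C} gives a bialgebra whose structure maps are Lagrangian relations. Such a relation determines a Fourier--Mukai kernel only up to translation and shift, and isomorphisms of kernels only up to scalars. We remove the translations by working with all elliptic curves at once. We then cancel the shifts and scalars for one curve against those for another.

\subsection{Gaussian Functors}

Let $\cE\to B=\Spec\C[g_2,g_3,\delta^{-1}]$ be the Weierstrass family, with $\delta=g_2^3-27g_3^2$. We have $\mathrm{Pic}(B)=0$ and $\cO(B)^{\times}=\C^{\times}\delta^{\Z}$. As $4x^3-g_2x-g_3$ is irreducible, $\cE$ has no non-zero section of order two.

Let $Q$ be a unimodular symplectic lattice of rank $2n$ with a chosen symplectic basis. We write $\cC_Q$ for the $B$-linear category of perfect complexes on the fiber power $\cE^n$. For $p\in B(\C)$, the abelian variety $\cE_p\otimes Q=\cE_p^n\times\widehat{\cE_p^n}$ acts on $\D(\cE_p^n)$. By a Lagrangian in $Q$ we mean an isotropic direct summand of rank $n$.

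\begin{Definition}
An object $P$ of $\cC_Q$ is \emph{Gaussian} for a Lagrangian $N$ if $[-1]^*P\cong P$, and if every $P_p$ is a point object with stabilizer $\cE_p\otimes N$. We use the same term for kernels of $B$-linear functors $\cC_{Q_1}\to\cC_{Q_2}$ and Lagrangian relations from $Q_1$ to $Q_2$.
\end{Definition}

Two Lagrangian relations $N:Q_1\to Q_2$ and $N':Q_2\to Q_3$ are \emph{transverse} if the projections of $N$ and $N'$ together generate $Q_2$. By duality, this means that, after tensoring with any field, an element of $N\times_{Q_2}N'$ is determined by its two ends. In that case $N'\circ N$ is again Lagrangian. The next lemma is a relative form of a special case of the results of \cite{Pol12}.

\begin{Lemma}\label{lem:gaussian}
\begin{enumerate}
\item Every Lagrangian has a Gaussian object $P$. It is unique up to isomorphism and shift, and $\End^0(P)=\cO(B)$.
\item The Gaussian functor of the graph of an isomorphism is an equivalence.
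\item If $F$ and $F'$ are Gaussian for transverse relations $N$ and $N'$, then $F'F$ is Gaussian for $N'\circ N$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Consider the autoequivalences of $\cC_Q$ given by $GL_n(\Z)$, by the Fourier--Mukai transform in one factor, and by tensoring with the line bundle of the zero section of one factor. They commute with $[-1]^*$, and act on $\cE_p\otimes Q$ through generators of $Sp(Q)$ by \cite{Muk81}. This group is transitive on pairs of complementary Lagrangians, and every Lagrangian has a complement.

For the first part, we may thus assume that $\cE_p\otimes N=\mathrm{Pic}^0(\cE_p^n)$. The structure sheaf $\cO_0$ of the zero section is then Gaussian. If $P$ is Gaussian, then each $P_p$ is a shifted skyscraper sheaf by lemma \ref{lem:point}, so $P$ is a shifted line bundle on a section. The section is fixed by $[-1]$, hence is zero, and the line bundle is trivial. The second part follows, as the autoequivalences above are Gaussian. By reducing to the pair $(\cO,\cO_0)$, we also see that $\Hom^*(P_p,P'_p)$ is one-dimensional when $P$ and $P'$ are Gaussian for complementary Lagrangians.

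For the last part, the kernel of $F'F$ is fixed by $[-1]^*$, and its fiber at $p$ is fixed by $\cE_p\otimes(N'\circ N)$. Choose a Lagrangian complement $N''$ to $N'\circ N$, with Gaussian object $P$. Then
$$\Hom^*(P_p,(F'F)_p)\cong\Hom^*(P_p\boxtimes\cO_{\mathrm{diag}}^{\vee},F_p\boxtimes F'_p).$$
By transversality, the Lagrangians $N''\oplus\mathrm{diag}(Q_2)$ and $N\oplus N'$ are complementary. So this space is one-dimensional. After applying an autoequivalence, we may assume that $P=\cO$ and that the kernel $(F'F)_p$ is invariant under $\mathrm{Pic}^0$. Such an object has finite support \cite{Muk81}. As its cohomology is one-dimensional, it is a shifted skyscraper sheaf.
\end{proof}

\subsection{The Construction}

We fix $G=HK$ and $\Gamma=L\oplus L'$ as in theorem \ref{main:C}, and we give the lattices $Q_g$ the symplectic forms of lemma \ref{lem:forms}.

\begin{Theorem}\label{thm:quantization}
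For any elliptic curves $E_1$ and $E_2$, there is an involutory derived Hopf category $\cH(\Gamma)$ with blocks $\cH_g\simeq\D((E_1\times E_2)^n)$ indexed by $G$. It has $T_g=(E_1\times E_2)\otimes Q_g$, and the stabilizers of its product, coproduct, and shear are given by the corresponding relations on the squares of $\Gamma\rtimes G$.
\end{Theorem}
\begin{proof}
Fix the shapes of the incoming and outgoing squares. The relation $F_{i,j}$ of \S\ref{sub:squares} is then either empty, or a lattice of rank $(i+j)n$ with coordinates the top and left edges of the grid. In the latter case it is a direct summand, and it is isotropic by multiplicativity. So it is a Lagrangian relation. We choose a Gaussian functor for each non-empty component of $m$, $u$, $\Delta$, and $\eps$.

Property (U) holds for $(\Gamma\otimes\mathbb{F})\rtimes G$ for every field $\mathbb{F}$. All the compositions listed in (U) are therefore transverse. By lemma \ref{lem:gaussian}, the block components of the functors $F_{i,j}$ are Gaussian, and those of the shear are equivalences. Moreover, in each bialgebra axiom, corresponding block components $F$ and $F'$ of the two sides are Gaussian for the same relation. We may thus choose a \emph{projective isomorphism} between them, by which we mean an isomorphism $\varphi:F\cong\ell\otimes F'$ with $\ell$ a one-dimensional graded vector space.

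Choose points $p_1,p_2\in B(\C)$ with fibers $E_1$ and $E_2$. After rescaling the Weierstrass equations, we may assume that $\delta(p_1)=\delta(p_2)=1$. Every unit of $\cO(B)$ then takes the same value at $p_1$ and $p_2$. For $B$-linear categories and functors, put
$$\cC^{\sharp}=\cC_{p_1}\boxtimes\cC_{p_2}^{op},\qquad F^{\sharp}=F_{p_1}\boxtimes F_{p_2}^{op}.$$
A projective isomorphism $\varphi$ induces an honest isomorphism
$$\varphi^{\sharp}=\varphi_{p_1}\boxtimes(\varphi_{p_2}^{op})^{-1}:F^{\sharp}\cong\ell\otimes\ell^*\otimes F'^{\sharp}=F'^{\sharp}.$$
This is compatible with the composition of isomorphisms, with the composition of functors, and with $\boxtimes$. Indeed, taking fibers, taking opposites, and the evaluation $\ell\otimes\ell^*\to\C$ are all symmetric monoidal. If $\varphi$ is a projective automorphism of a Gaussian functor, then $\ell$ lies in degree zero and $\varphi$ is multiplication by some $f\in\cO(B)^{\times}$. Hence
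\begin{equation}\label{eq:cancel}
\varphi^{\sharp}=f(p_1)/f(p_2)=1.
\end{equation}

We put $\cH(\Gamma)=\oplus_g\cC_{Q_g}^{\sharp}$, and obtain its structure functors and constraints by applying $\sharp$ to the choices made above. Every coherence axiom asserts that some composite of constraints is the identity of a functor isomorphic to some $F_{i,j}$. On each block component, this composite is $\varphi^{\sharp}$ for a projective automorphism $\varphi$ of a Gaussian functor. So the axiom holds by \eqref{eq:cancel}.

The shear permutes the blocks and is an equivalence on each of them, so there is an antipode. As $\D(E_2^n)^{op}\simeq\D(E_2^n)$, the blocks are as stated, and $\bS=[2n]$. By proposition \ref{prop:serre}, $S^2$ is a shift. It fixes $\one$, so it is the identity.
\end{proof}

\subsection{A Hopf Category That Is Not Set-Theoretic}

\begin{Proposition}\label{prop:exotic}
Assume that $E_1$ and $E_2$ are not isogenous and have no complex multiplication. If $\cH(\Gamma)$ is set-theoretic, then $\Gamma$ has a $G$-stable isotropic sublattice of rank $n$.
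\end{Proposition}
\begin{proof}
Let $\cH(\Gamma)\simeq\D(Y',\alpha)$ be an equivalence under which the shear preserves skyscraper sheaves up to shift. Comparing Serre functors gives $\dim Y'=2n$, so the skyscraper sheaves of $Y'$ are point objects of the blocks $\cH_g$. By lemma \ref{lem:point}, nearby ones are translates of each other. Those in the block $\cH_g$ therefore have a common Lagrangian stabilizer $Z_g\subset T_g$. By the assumption on the curves,
$$Z_g=(E_1\otimes N_g)\times(E_2\otimes N'_g)$$
for Lagrangians $N_g,N'_g\subset Q_g$. The set of squares $\mathcal{N}=\sqcup_gN_g$ contains $G$, and the shear maps $\mathcal{N}\times\mathcal{N}$ into itself.

Let $\bK_0\subseteq L\rtimes K$ and $\bH_0\subseteq L'\rtimes H$ be the preimages of $\mathcal{N}$ under $\iota$. The shear of $(\iota(k),\iota(k'))$ has second component $\iota(k^{-1}k')$, so $\bK_0$ is a subgroup. The shear of $(\iota(h),\iota(h'))$ has first component $\iota(hh')$. As $\bH_0$ contains $H$ and meets $L'$ in a sublattice, it is also a subgroup. The shears of $(x,1)$ and $(1,x)$ have components $\iota(r(x)^{-1})$ and $\iota(t(x))$ respectively. Hence
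\begin{equation}\label{eq:sides}
r(x)\in\bK_0\quad\text{and}\quad t(x)\in\bH_0\qquad\text{for all }x\in\mathcal{N}.
\end{equation}
In particular, $N_e=(\bK_0\cap L)\oplus(\bH_0\cap L')$.

Now let $k\in\bK_0$ and $h\in\bH_0$. The shear of $(\iota(k),\iota(h))$ consists of a square $(h,r,k,b)$ and a square with top side $b$. By \eqref{eq:sides}, we get $k^{-1}h=br^{-1}\in\bH_0\bK_0$. So $\bH_0\bK_0$ is a subgroup. It contains $G$ and meets $\Gamma$ in $N_e$, which is therefore $G$-stable. Finally, $\omega_e$ agrees with the symmetric form on $L'\times L$. As $N_e$ is split and isotropic for $\omega_e$, it is isotropic for the symmetric form.
\end{proof}

\begin{Example}\label{ex:nikshych}
Let $\Gamma$ have basis $e_1,e_2,f_1,f_2$, with $(e_i,f_j)=\delta_{ij}$ and $(e_i,e_j)=(f_i,f_j)=0$. Consider the commuting isometries
$$\sigma:\ e_1\leftrightarrow e_2,\ \ f_1\leftrightarrow f_2,\qquad\qquad\tau:\ e_1\leftrightarrow f_2,\ \ e_2\leftrightarrow f_1,$$
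and the complementary isotropic sublattices
$$L=\langle e_1,e_2\rangle,\qquad L'=\langle f_1-e_2,\ f_2+e_1\rangle.$$
The group $K=\langle\sigma\rangle$ preserves $L$, and $H=\langle\tau\rangle$ preserves $L'$. Theorem \ref{thm:quantization} gives an involutory Hopf structure on the derived category of four copies of $E_1^2\times E_2^2$. For $x\in\Gamma$, the number $(x,\sigma\tau x)$ is the sum of the squares of the coordinates of $x$. So no non-zero isotropic sublattice is $G$-stable. If $E_1$ and $E_2$ are as in proposition \ref{prop:exotic}, this Hopf category is not set-theoretic.
\end{Example}

\begin{Remark}
The linear algebra of this example is borrowed from the Hopf algebras of dimension $4p^2$ of \cite{Nik}, which come from equivariantizing a Tambara--Yamagami category on $(\Z/p)^2$. The isometry $\sigma$ corresponds to the exchange of the two coordinates. The isometry $\tau$ exchanges $L$ with its dual $\langle f_1,f_2\rangle$, as the Fourier--Mukai transform does, and corresponds to the duality object.
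\end{Remark}

\end{document}
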